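# Balanced presentations for groups with periodic cohomology, and their relevance for Wall's D(2)-problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finite solvable group with periodic cohomology, and every finite group of cohomological period 4, has a presentation with as many relators as generators. This includes Milnor's groups $Q(8a,b,c)$, where a failure would have given a counterexample to Wall's D(2)-problem with finite fundamental group. In every period, these groups also have the D(2)-property, unless they map onto some $Q(8a,b,c)$ with two of $a,b,c$ greater than 1.

---

This paper concerns the following question of Wall [Wa] for finite fundamental groups.

**D(2)-problem.** Let $X$ be a finite connected 3-complex with $H_3(\widetilde X)=0$ and $H^3(X;\mathcal B)=0$ for all local coefficients $\mathcal B$. Must $X$ have the homotopy type of a finite 2-complex?

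A group has the *D(2)-property* if the answer is yes whenever it is $\pi_1X$. Counterexamples with infinite fundamental group have recently appeared [OAI], [BBMN], [Iv]. The finite case is open, and groups with periodic cohomology have supplied two kinds of candidates for it.

The first kind comes from stably free modules that are not free. Beyl and Waller [BW] built such an algebraic 2-complex over $Q_{28}$. Using a presentation of Mannan and Popiel [MP], Nicholson [Ni] showed that this group has the D(2)-property. Hofmann and Nicholson [HN] found further exotic presentations of quaternion groups.

The second kind would come from a group with no *balanced* presentation, meaning one with equally many generators and relators. A group of period 4 without one fails the D(2)-property [Ni]. Metacyclic groups with trivial multiplier have balanced presentations [Wam], [Be]. To our knowledge the question has remained open for Milnor's groups [Mi]; see [Ne], [Ni]. Among these are
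$$Q(8a,b,c)=(C_a\times C_b\times C_c)\rtimes Q_8 ,$$
where $a,b,c$ are odd and pairwise coprime. The elements $i,j,k\in Q_8$ centralize $C_a,C_b,C_c$ respectively and invert the other two factors.

Let $\mathcal P$ consist of the finite solvable groups with periodic cohomology, together with the products $H\times SL_2(5)$ in which $H$ has cyclic Sylow subgroups and order prime to 30. Every finite group of period 4 lies in $\mathcal P$ (see the list in [Ni]).

**Theorem A.** *Every group in $\mathcal P$ has a balanced presentation with at most three generators.*

Call a group *exceptional* if it maps onto some $Q(8a,b,c)$ with at least two of $a,b,c$ greater than 1.

**Theorem B.** *Let $G\in\mathcal P$. Every algebraic 2-complex over $G$ of Euler characteristic at least 2 is geometrically realizable. If $G$ is not exceptional, then all algebraic 2-complexes over $G$ are realizable, so $G$ has the D(2)-property.*

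Theorem A removes the second kind of candidate throughout $\mathcal P$. Theorem B has no restriction on the period.

We do not settle the D(2)-problem for all finite groups. Over exceptional groups, some complexes of Euler characteristic 1 remain undecided. We also do not treat the nonsolvable periodic groups outside $\mathcal P$.

Our presentations combine a Seifert presentation with a Baumslag–Solitar relator. The comparison of algebraic complexes follows the local-to-global method of Swan and Browning [Sw], [Br]. The last step is a form of Kneser's method of neighbouring lattices.

## 1. Preliminaries

An *algebraic 2-complex* over a finite group $G$ is an exact sequence $F_2\to F_1\to F_0\to\mathbb Z\to0$ of finitely generated free $\mathbb ZG$-modules. Its Euler characteristic is at least 1. It is *realizable* if it is chain homotopy equivalent to the complex of a presentation of $G$. We use two known facts.

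* $G$ has the D(2)-property if and only if every algebraic 2-complex over $G$ is realizable [Jo].
* Two algebraic 2-complexes over $G$ with the same non-minimal Euler characteristic are chain homotopy equivalent [Br].

Adding trivial relators to a balanced presentation therefore realizes every complex of Euler characteristic at least 2.

A representation is *quaternionic* if it is irreducible of degree 2 with image in $SU(2)$. These representations correspond to the simple factors of $\mathbb QG$ that are totally definite quaternion algebras.

We need the following consequences of the Zassenhaus–Suzuki classification [Wo, 6.1.11, 6.3.1]. Let $G\in\mathcal P$, and let $C$ be the intersection of $[G,G]$ with the largest normal subgroup of odd order.

* $C$ is cyclic, and $G/C$ acts on its Sylow $p$-subgroup by a nontrivial character $\theta_p$.
* $G/C=S\times C_d$, with $d$ odd and prime to $|S||C|$.
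* $S$ is a cyclic or generalized quaternion 2-group, a group $Q_8\rtimes C_{3^i}$, the binary octahedral group, or $SL_2(5)$.
* $|C|$ is prime to $|S|$, except that 3 may divide $|C|$ in the octahedral case.

In particular, if $G$ has no quaternionic representation, then $S$ is cyclic and $G$ is metacyclic with trivial multiplier.

**Lemma 1.1.** *Let $G\in\mathcal P$ have a quaternionic representation. Then $G$ has a cyclic normal subgroup $A$ such that $Q=G/A$ has a presentation*
$$\langle x,y\mid y^q=x^{m\beta},\ (x^jy)^r=x^{m\gamma}\rangle \tag{1.2}$$
*with positive exponents and the following properties.*

(a) *$j,\beta,\gamma$ are prime to $|G|$, and $\gcd(\beta,\gamma)=1$.*

(b) *The order $N$ of $x$ is prime to $|A|$, and $x$ fixes no nontrivial element of $A$.*

(c) *The quaternionic characters of $Q$ take distinct values at $x$. Each quaternionic representation of $Q$ is nonscalar on $x$ and nontrivial on $\langle x\rangle\cap[Q,Q]$.*

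(d) *If $G$ is not exceptional, every quaternionic representation of $G$ is trivial on $A$.*

*Proof.* Suppose first that $S$ is a 2-group. Choose a cyclic subgroup $S_0$ of index 2, and let $\chi$ be the character of $G/C$ with kernel $S_0\times C_d$. Write $C=C_a\times A$, where $C_a$ collects the Sylow subgroups with $\theta_p=\chi$. If $S$ is cyclic, the hypothesis forces $|S|\ge4$ and $a>1$. Thus $Q=(C_a\rtimes S)\times C_d$ is the group of a prism manifold.

For the other groups $S$, put $A=C$. In all cases $Q$ is the group of a Seifert manifold over $S^2(m,q,r)$, where $(m,q,r)$ is $(m,2,2)$, $(3,3,2)$, $(4,3,2)$ or $(5,3,2)$ [Or, §6.2]. Hence
$$Q=\langle x_1,x_2,x_3,h\mid h\text{ central},\ x_1^m=h^{\alpha},\ x_2^q=h^\beta,\ x_3^{-r}=h^\gamma,\ x_1x_2x_3=1\rangle$$
with $\gcd(m,\alpha)=\gcd(q,\beta)=\gcd(r,\gamma)=1$. Replace $x_1,h$ by a single generator $x$ with $h=x^m$ and $x_1=x^j$, where $j=\alpha$. Put $y=x_2$.

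Replacing $y$ by $yh^i$ and $x^jy$ by $x^jyh^{i'}$ changes $(j,\beta,\gamma)$ to
$$(j+m(i'-i),\ \beta+qi,\ \gamma+ri').$$
To make all three numbers prime to a given prime $p$, the pair $(i,i')$ must avoid at most three lines in $\mathbb F_p^2$, no two parallel. For $p=2$ there are at most two lines, since $mqr$ is even. So the Chinese remainder theorem gives (a), with positive exponents. The two relations of (1.2) make $x^{m\beta}$ and $x^{m\gamma}$ central, and hence $x^m$. So (1.2) presents $Q$.

In the prism case, $\langle x\rangle=C_a\times S_0\times C_d$, after labelling the fibres suitably if $m=2$. In the other cases, $\langle x\rangle$ maps onto $Q^{\rm ab}$, and $N=8d$ in the octahedral case. This gives (b).

The quaternionic representations of $Q$ factor through the binary polyhedral group of type $(m,q,r)$, in which $x$ has order $2m$. Its character table gives (c). For the last assertion of (c), note that $\langle x\rangle\cap[Q,Q]$ contains the central involution, or contains $C_a$ when $S$ is cyclic.

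Finally, suppose a quaternionic representation is nontrivial on the Sylow $p$-subgroup of $A$. Its image is then some $Q_{4n}$, so $G$ maps onto $C_4$ or onto a generalized quaternion 2-group. Hence $S$ is a 2-group, and $\theta_p$ is a quadratic character with cyclic kernel in $S$. Since $\theta_p\ne\chi$, this forces $S=Q_8$. The three choices of $S_0$ then give numbers $a,b,c$ such that $G$ maps onto $Q(8a,b,c)$. If at most one of them exceeds 1, choosing $S_0$ accordingly gives (d). ∎

For an element $\kappa$ of a ring, write $[n]=1+\kappa+\dots+\kappa^{n-1}$.

**Lemma 1.3.** *Let $A=\langle g\rangle$. There are lifts of $x,y$ that generate $G$. Write*
$$xgx^{-1}=g^{k_0},\qquad y^q=g^{a_2}x^{m\beta},\qquad (x^jy)^r=g^{a_3}x^{m\gamma}.$$
*With $\kappa=k_0^m$, the number $a_2[\gamma]-a_3[\beta]$ is prime to $|A|$.*

*Proof.* Both statements can be checked modulo $A^p$ for each prime $p$ dividing $|A|$, so assume $|A|=p$. If $p$ divides $|Q|$, then $A$ has no complement, because the Sylow $p$-subgroup is cyclic. Otherwise $A$ has at most $p$ complements, while there are $p^2$ pairs of lifts. So generating lifts exist. By (b), the lift of $x$ has order $N$.

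Suppose $a_2[\gamma]\equiv a_3[\beta]\pmod p$. If $\kappa\not\equiv1$, then $y^q$ and $(x^jy)^r$ generate the same conjugate of $\langle x^m\rangle$. Its centralizer contains $y$ and $x^jy$, so it is all of $G$. This is impossible, since $x^m$ acts nontrivially on $A$.

If $\kappa\equiv1$, then $x^m$ is central in $G$, and $a_2,a_3$ are both zero or both nonzero. If both are nonzero, then $y$ and $x^jy$ centralize $A$, contrary to (b). If both are zero, then $G/\langle x^m\rangle$ satisfies the defining relations of $Q/\langle x^m\rangle$, although its order is $p$ times larger. ∎

## 2. A class of balanced presentations

For Milnor's groups there is a short explicit answer, which we give first. The general argument does not depend on it.

**Proposition 2.1.** *Suppose $e_1+e_2+e_3=1$, and that $\gcd(e_2,e_3)=a$, $\gcd(e_1,e_3)=b$, $\gcd(e_1,e_2)=c$ are odd. Then*
$$Q(8a,b,c)\cong\Gamma=\langle x,y,z\mid x^2=z^{e_1},\ y^2=z^{e_2},\ (xy)^{-2}=z^{e_3}\rangle .$$

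For example, $(e_1,e_2,e_3)=(-35,21,15)$ gives $Q(24,5,7)$.

*Proof.* The $e_i$ are odd. Put $w=(xy)^{-1}$ and $X=x^2$, $Y=y^2$, $W=w^2$. These three squares generate $\langle z\rangle$.

The element $X'=yXy^{-1}$ commutes with $Y$. It also equals $y^{-1}Xy=wXw^{-1}$, so it commutes with $W$. With $\delta=W^{-1}Y^{-1}$ we have $yxy^{-1}=x^{-1}\delta$. Hence $X'=(x^{-1}\delta)^2$ commutes with $X$, and so $X'$ commutes with $z$.

By cyclic symmetry, $Y'=wYw^{-1}$ and $W'=xWx^{-1}$ also commute with $z$. Conjugation by $x$ or $y$ permutes the six elements $X,X',Y,Y',W,W'$. They therefore generate an abelian normal subgroup $K$, with $\Gamma/K\cong C_2\times C_2$. The condition $e_1+e_2+e_3=1$ gives $\Gamma^{\rm ab}\cong C_2\times C_2$.

Decompose $K\otimes\mathbb Z[\frac12]$ under $\Gamma/K$. The trivial component is zero. The nontrivial component on which $x$ acts trivially is cyclic and killed by $e_2$ and $e_3$, so its order divides $a$. The other two orders divide $b$ and $c$. Thus $K$ is finite. Its 2-part is central, because the $e_i$ are odd. Modulo the odd part it is generated by the commutator of $x$ and $y$, so it has order at most 2. Hence $|\Gamma|\le8abc$.

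Conversely, send $z$ to a generator of $\{\pm1\}\times C_{abc}$. Send $x$ into $iC_a$ and $y$ into $jC_{bc}$. Square roots exist in $C_{abc}$, so these images can be chosen to satisfy the relations. They generate $Q(8a,b,c)$. ∎

We return to the notation of Lemmas 1.1 and 1.3. Choose $s\ge2$, put $t=s+1$ and $k=t/s$, and require the following.

* If $p^e$ exactly divides $|A|$, with $e\ge1$, then $p\nmid st$, $k\equiv k_0\pmod{p^e}$, and $k^N\not\equiv1\pmod{p^{e+1}}$.
* Every other prime dividing $\beta\gamma|G|$ divides $s$.

Since $s=1/(k-1)$, Lemma 1.1(b) shows that these are solvable congruence conditions on $s$. Call a prime *auxiliary* if it divides $t^N-s^N$ but not $|A|$. An auxiliary prime does not divide $st\beta\gamma|G|$.

For a pair of integers $f=(f_2,f_3)$, define
$$P(s,f)=\langle x,y,g\mid xg^sx^{-1}=g^t,\ \ y^q=g^{f_2}x^{m\beta},\ \ (x^jy)^r=g^{f_3}x^{m\gamma}\rangle .$$
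We always assume that $f_i\equiv a_i\pmod{|A|}$, so that the group presented maps onto $G$. We also assume that $(st)^L$ divides $f_2$ and $f_3$, where $L$ is large in terms of the exponents in (1.2). With $\kappa=k^m$, the following are then integers:
$$u=f_2[\gamma]-f_3[\beta],\qquad v=f_2[\gamma]-k^{-j}f_3[\beta],\qquad D=v^q-k^{m\beta}u^q .$$

**Proposition 2.2.** *Suppose that*

(i) *$D\neq0$, and every common prime factor of $u$ and $v$ divides $st$;*

(ii) *for each auxiliary prime $\ell$, either $\ell\nmid D$ or no homomorphism $Q\to\mathbb F_\ell^\times$ sends $x$ to $k$.*

*Then $P(s,f)$ presents $G$.*

*Proof.* Put $h_2=g^{f_2}x^{m\beta}$ and $h_3=g^{f_3}x^{m\gamma}$. First compute in the group $\mathbb Z[1/st]\rtimes\langle x\rangle$, where $x$ acts by $k$. There
$$h_2h_3h_2^{-1}h_3^{-1}=g^{(1-\kappa)u},\qquad h_2^\gamma h_3^{-\beta}=g^{\Pi u},\qquad \Pi=\frac{[\beta\gamma]}{[\beta][\gamma]} .$$
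Since $\gcd(\beta,\gamma)=1$, the quotient $\Pi$ is an integer polynomial in $\kappa$ with value 1 at $\kappa=1$. Also, conjugation by a suitable word in $h_2,h_3$ multiplies exponents of $g$ by $\kappa$. Hence there is a word $\omega$, depending only on $\beta$ and $\gamma$, with $\omega(h_2,h_3)=g^u$. Replacing $f_3$ by $k^{-j}f_3$ gives
$$\omega(h_2,\,x^{-j}h_3x^j)=g^v.$$

The first relator of $P(s,f)$ implies $x^ig^ex^{-i}=g^{k^ie}$ whenever $(st)^{|i|}$ divides $e$. For large $L$, both identities therefore hold in the group $\widetilde G$ presented by $P(s,f)$.

In $\widetilde G$, the element $y$ commutes with $h_2$, and $x^jy$ commutes with $h_3$. So $yh_3y^{-1}=x^{-j}h_3x^j$, and it follows that
$$yg^uy^{-1}=g^v.$$
Conjugation by $y^q$ therefore takes $g^{u^q}$ to $g^{v^q}$. Conjugation by $h_2$ takes it to $g^{k^{m\beta}u^q}$. As $y^q=h_2$, we get $g^D=1$.

So $g$ has finite order $n$. Since $g^s$ and $g^t$ are conjugate, $n$ is prime to $st$. A prime dividing both $n$ and $u$ would divide $D$, and hence $v$, contrary to (i). Thus both $x$ and $y$ normalize $\langle g\rangle$, and $\widetilde G/\langle g\rangle=Q$.

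Now $x^N\in\langle g\rangle$, so $n$ divides $t^N-s^N$. An auxiliary prime $\ell$ dividing $n$ would divide $D$. The action on $\langle g\rangle/\langle g^\ell\rangle$ would also give a character of $Q$ with $x\mapsto k$. This contradicts (ii). The choice of $s$ now shows that $n$ divides $|A|$. Hence $\widetilde G\to G$ is an isomorphism. ∎

**Lemma 2.3.** *Modulo an auxiliary prime, $u$ and $v$ are independent linear forms in $f$.*

*Moreover, impose congruences on $f$ modulo powers of primes dividing $st(t^N-s^N)$. Suppose they are compatible with the standing assumptions and make $f$ nonzero modulo each auxiliary prime. Then they have a solution satisfying* (i).

*Proof.* Up to sign, the determinant of $(u,v)$ is the nonzero number $[\beta][\gamma](1-k^{-j})$. Modulo an auxiliary prime $\ell$ we have $k\neq1$ and $k^N=1$. Since $j,\beta,\gamma$ are prime to $N$ and $\ell\nmid\beta\gamma$, the determinant is a unit modulo $\ell$.

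So no auxiliary prime divides both $u$ and $v$. By Lemma 1.3, no prime factor of $|A|$ divides $u$. Finitely many other primes not dividing $st$ divide the determinant. At these, require $u\not\equiv0$. This is possible because $[\beta]$ and $[\gamma]$ generate the unit ideal of $\mathbb Z[\kappa]$. At one further prime, require $(u,v)\equiv(1,0)$, which ensures $D\ne0$.

Choose $f_2\neq0$ satisfying all these congruences. Then choose $f_3$ so that $f_2$ and $f_3$ have no common prime factor outside the primes already considered. ∎

*Proof of Theorem A.* If $G$ has no quaternionic representation, it is metacyclic with trivial multiplier, and it has a balanced two-generator presentation by [Wam], [Be]. Otherwise, use Lemma 2.3 to choose $f$ satisfying (i), with $(u,v)\equiv(1,0)$ modulo every auxiliary prime. No auxiliary prime then divides $D$, so Proposition 2.2 applies. ∎

## 3. Minimal algebraic 2-complexes

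Fix $G\in\mathcal P$ and a balanced presentation of it. Let $\partial\colon F\to M$ be the second boundary map, viewed as a surjection onto the relation module, and put $\pi=\ker\partial$. Then $\pi\otimes\mathbb Q\cong\mathbb QG/\mathbb Q$.

Take any algebraic 2-complex of Euler characteristic 1. By Schanuel's lemma, after adding trivial generator–relator pairs to our presentation, it is equivalent to a complex with the same part in degrees 0 and 1. It is then given by a second surjection $\partial'\colon F\to M$. These additions do not change $\pi$.

Call the primes dividing $|G|$ *bad* and the others *good*. A subscript $p$ denotes $p$-adic completion.

**Lemma 3.1.** *Let $p$ be bad, $\Lambda=\mathbb Z_pG$ and $e\ge1$. Every unit of $\Lambda$ of augmentation 1 is congruent modulo $p^e$ to a product of units $1+\phi(\sigma)$, with $\sigma\in\pi_p$ and $\phi\in\operatorname{Hom}_\Lambda(F_p,\Lambda)$.*

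*Proof.* Let $\Sigma$ be the set of elements $\phi(\sigma)$. It is closed under left and right multiplication by $\Lambda$, so its span is an ideal $J$. We first show that $J$ contains the augmentation ideal $I$.

Suppose the $p$-period of $G$ divides 4. This holds if $p=2$, or if $G$ has a quotient of order $p$. Let $\nu$ be the sum of the group elements. Then $\pi_p$ is stably isomorphic to $\Lambda/\Lambda\nu$ [Sw]. The two lattices have the same character, so they are isomorphic by the Krull–Schmidt theorem. Every homomorphism $\pi_p\to\Lambda$ extends to $F_p$, because $M$ is a lattice. Hence $J=I$.

Suppose instead that $p$ is odd and $G$ has no quotient of order $p$. Let $V$ be a nontrivial simple module killed by $J$. Every homomorphism $F\to V$ vanishes on $\pi$, so counting dimensions gives
$$\dim H^2(G;V)-\dim H^1(G;V)=\dim V.$$
A Sylow $p$-subgroup $P$ is cyclic, so $\dim H^2(G;V)\le\dim V^P$. Thus $P$ lies in the kernel $G_0$ of $V$, and
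$$H^i(G;V)=(H^i(G_0;\mathbb F_p)\otimes V)^{G/G_0}.$$
But $H^1(G_0;\mathbb F_p)$ and $H^2(G_0;\mathbb F_p)$ are isomorphic $G/G_0$-modules, since $P$ is cyclic. This is a contradiction. So $\Lambda/J$ has no nontrivial simple module, and elements of $G$ of order prime to $p$ map to 1 in it. These elements generate $G$, so $I\subseteq J$.

Now work in the finite ring $R=\Lambda/p^e$, with radical $\mathfrak r$. We show that every unit in $1+J$ is a product of units in $1+\Sigma$.

Modulo $\mathfrak r$, the ideal $J$ is a product of matrix algebras, and $\Sigma$ contains their matrices of rank one. Invertible matrices of the form $1+(\text{rank one})$ generate the general linear group. We may therefore assume that our unit lies in $1+J_1$, where $J_1=J\cap\mathfrak r$.

The ideal $J_1$ is spanned by $\Sigma\cap\mathfrak r$. Indeed, let $\epsilon,\epsilon'$ be primitive idempotents. Either all elements of $\epsilon\Sigma\epsilon'$ lie in $\mathfrak r$, or one of them gives an isomorphism $R\epsilon\to R\epsilon'$. In the second case $\epsilon R\epsilon'\subseteq\Sigma$.

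Consequently each $J_1^i$ is spanned by elements of $\Sigma$, and $(1+J_1^i)/(1+J_1^{i+1})$ is generated by elements of $1+\Sigma$. Induction on $i$ finishes the proof. ∎

Write $\operatorname{Nrd}$ for the reduced norm, with values in the centre of $\mathbb QG$.

**Lemma 3.2.** *Let $n$ be a power of $|G|$. After a change of basis in its source, any surjection $\partial'\colon F\to M$ has the form $\partial T$, where $T\in\operatorname{End}(F)$ is invertible at the bad primes and $\operatorname{Nrd}T\equiv1\pmod n$.*

*Proof.* Lift $\partial'$ to $T$ with $\partial T=\partial'$. Then $TF+\pi=F$. The finite ring $\operatorname{End}(F)/|G|$ has stable range one. So adding a homomorphism $F\to\pi$ makes $T$ invertible at the bad primes.

The finite module $F/TF$ is a quotient of $\pi$ of order prime to $|G|$, so it has no trivial composition factor. Hence $T\otimes_{\mathbb ZG}\mathbb Z$ has determinant $\pm1$. A change of basis makes this determinant 1.

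For each bad $p$, the class of $T^{-1}$ in $K_1(\mathbb Z_pG)$ is now represented by a unit of augmentation 1. A unit $1+\phi(\sigma)$ has the same class as the automorphism $\xi\mapsto\xi+\phi(\xi)\sigma$ of $F_p$. By Lemma 3.1 there is therefore an automorphism $U_p\in1+\operatorname{Hom}(F_p,\pi_p)$ with $\operatorname{Nrd}(U_pT)$ as close to 1 as we wish. Approximate all the $U_p$ by a single $U\in1+\operatorname{Hom}(F,\pi)$, and replace $T$ by $UT$. ∎

Write $\operatorname{End}(\pi\otimes\mathbb Q)=\prod B$, with each $B$ simple. Call $B$ *definite* if it is a totally definite quaternion algebra.

Choose a maximal order $\prod\mathfrak M_B$ containing $\operatorname{End}(\pi)$, and a power $n_0\ge4$ of $|G|$ with $n_0\prod\mathfrak M_B\subseteq|G|\operatorname{End}(\pi)$. Let $U_B$ be the group of units of $\widehat{\mathfrak M}_B$ congruent to 1 modulo $n_0$, where hats denote finite adèles or profinite completion. Put
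$$\mathrm{Cl}_B=B^\times\backslash\widehat B^\times/U_B .$$
This set is finite. A lattice in $\pi\otimes\mathbb Q$ that agrees with $\pi$ at the bad primes is given by an idèle equal to 1 at those primes. It thus has a class in each $\mathrm{Cl}_B$.

The *norm* of a class is its image in $\operatorname{Nrd}B^\times\backslash\operatorname{Nrd}\widehat B^\times/\operatorname{Nrd}U_B$. Strong approximation for the norm-one group [PR, Theorem 7.12] has the following consequences.

* If $B$ is not definite, a class is determined by its norm.
* If $B$ is definite and splits at a good place $\lambda$, two classes of equal norm have representatives that agree away from $\lambda$ and have equal reduced norm at $\lambda$.

Fix a power $n$ of $|G|$ so large that, at bad primes, central elements congruent to 1 modulo $n$ lie in $\operatorname{Nrd}U_B$. Call $T$ *normalized* if $\partial T$ is onto and $T$ satisfies the conclusion of Lemma 3.2 for this $n$. Put $\pi_T=\pi\cap TF$.

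**Proposition 3.3.** *If $T$ is normalized, the class of $\pi_T$ has trivial norm in every $\mathrm{Cl}_B$. If $T$ and $T'$ are normalized, and $\pi_T$ and $\pi_{T'}$ have the same class for every definite $B$, then $\partial T$ and $\partial T'$ define isomorphic complexes.*

*Proof.* Since $\pi/\pi_T\cong F/TF$, the norm of $\pi_T$ is given at good primes by the global element $\operatorname{Nrd}T$. At bad primes this element lies in $\operatorname{Nrd}U_B$. This proves the first statement.

The classes of $\pi_T$ and $\pi_{T'}$ now agree for all $B$. So there is an isomorphism $\alpha\colon\pi_T\to\pi_{T'}$ that is congruent to 1 modulo $|G|$ at every bad prime. Consider the extensions
$$0\to\pi_T\to TF\to M\to0,\qquad 0\to\pi_{T'}\to T'F\to M\to0 .$$
Their Ext groups are killed by $|G|$, and the two extensions coincide at the bad primes. Hence $\alpha$ carries the first extension class to the second. The resulting isomorphism $TF\to T'F$ over $M$ gives the required isomorphism of complexes. ∎

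**Lemma 3.4.** *Let $B$ be definite and $h=|\mathrm{Cl}_B|$. Let $\lambda_1,\dots,\lambda_h$ be places of its centre over distinct primes congruent to 1 modulo $|G|$. Start from any lattice as above, and pass to a maximal sublattice at each $\lambda_i$. The lattices so obtained represent every class of the resulting norm.*

*Proof.* Let $\lambda$ be one of these places, lying over $\ell$. At $\lambda$, a lattice has $\ell+1$ maximal sublattices and $\ell+1$ minimal superlattices. Inclusion defines a bipartite multigraph between the classes of one norm and the classes of the next.

An element $\alpha\in B^\times$ that stabilizes a lattice with its level structure is central. Indeed, $\alpha/\bar\alpha$ is a root of unity congruent to 1 modulo $n_0$, so it equals 1. The graph is therefore $(\ell+1)$-regular on both sides. It is connected by strong approximation, since two local lattices of equal volume are joined by an alternating chain of such inclusions.

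In a connected regular bipartite graph, a nonempty proper subset of one side has more neighbours than elements. So the set of classes reached grows at each step until it contains all classes of its norm, and it remains full afterwards. This takes at most $h$ steps. ∎

## 4. The construction

*Proof of Theorem B.* By Theorem A and Section 1, only complexes of Euler characteristic 1 remain. If $G$ has no quaternionic representation, Lemma 3.2 and Proposition 3.3 show that there is just one such complex up to equivalence. It is realized by Theorem A.

Now let $G$ be non-exceptional with a quaternionic representation. Take the reference presentation of Section 3 to be one of those from Section 2, on the generators $x,y,g$. This fixes the sets $\mathrm{Cl}_B$. By Lemma 3.2 and Proposition 3.3, it suffices to find presentations realizing every choice of classes of trivial norm in the definite factors. Added trivial generators and relators play no role and are omitted from the notation.

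**Choice of $s$.** By Lemma 1.1(d), each definite factor $B$ comes from $\mathbb QQ$. For each such $B$, choose $|\mathrm{Cl}_B|$ primes $\ell\equiv1\pmod{|G|}$ not dividing $\beta\gamma$, with all the chosen primes distinct. Call them *special*.

Choose $s$ as in Section 2, with two further conditions for each special $\ell$. First, $k$ is congruent modulo $\ell$ to an eigenvalue of $x$ in a representation belonging to the corresponding $B$. Second, $k^N\not\equiv1\pmod{\ell^2}$.

Special primes are auxiliary. By Lemma 1.1(c), they have two properties.

1. Among all definite factors and all places over $\ell$, the element $sx-t$ fails to be a unit at exactly one place $\lambda$, which belongs to $B$. There the local order is $\Lambda=M_2(\mathbb Z_\ell)$, and $\Lambda/\Lambda(sx-t)$ is the simple module $\mathbb F_\ell^2$.
2. No homomorphism $Q\to\mathbb F_\ell^\times$ sends $x$ to $k$.

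**Choice of $f$.** Choose $f^*$ as in the proof of Theorem A. Let $f$ range over pairs satisfying (i) that are congruent to $f^*$ modulo high powers of the bad primes and of the non-special auxiliary primes. By Lemma 2.3, we can prescribe any nonzero residue of $f$ modulo each special prime, independently. By property 2 and Proposition 2.2, every such $P(s,f)$ presents $G$.

Let $\partial_f\colon F\to M$ be the boundary map of $P(s,f)$, with kernel $\pi_f$. Write $\partial_{f^*}=\partial T_*$ with $T_*$ normalized, changing the basis of the source for all $f$ at once if necessary.

The difference $\partial_f-\partial_{f^*}$ is divisible by a high power of $|G|$, and $M$ is a pure sublattice of the module of 1-chains. Hence $\partial_f=\partial_{f^*}T_f$, where $T_f$ is close to 1 at the bad primes. So $T_*T_f$ is normalized, and its associated lattice is $T_*T_f(\pi_f)$.

**The class of this lattice.** In a definite factor $B$ we have $g=1$. Let $r_2,r_3$ be the relators of (1.2). The Fox matrix of $P(s,f)$ becomes
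$$\begin{pmatrix}0&0&sx-t\\ \partial r_2/\partial x&\partial r_2/\partial y&-f_2\\ \partial r_3/\partial x&\partial r_3/\partial y&-f_3\end{pmatrix}.$$
Let $\pi^Q$ be the second homotopy module of (1.2). The element $sx-t$ is invertible in $B$. So projection $\mathrm{pr}$ onto the last two coordinates identifies the rational $B$-components of $\pi_f$ and $\pi^Q$.

Put $\iota_f=T_*T_f\circ\mathrm{pr}^{-1}$. At the bad primes, $\iota_f$ tends to $\iota_{f^*}$ as $f$ tends to $f^*$. If the congruences are strong enough, the class of $T_*T_f(\pi_f)$ is therefore that of the lattice equal to $\iota_{f^*}(\mathrm{pr}\,\pi_f)$ at good primes and to $\pi$ at bad primes.

At a good place with local order $\Lambda$, the lattice $\mathrm{pr}\,\pi_f$ is the kernel of
$$\psi_f\colon\pi^Q_\Lambda\to\Lambda/\Lambda(sx-t),\qquad(\sigma_2,\sigma_3)\mapsto f_2\sigma_2+f_3\sigma_3 .$$
The target is killed by $t^N-s^N$. So this kernel is independent of $f$, except at the special places $\lambda$ belonging to $B$.

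The cokernel of $\psi_f$ is the first homology of the presentation complex with coefficients in $\Lambda$. It vanishes, because $P(s,f)$ presents $G$.

At a special place we have $\pi^Q_\Lambda\cong\Lambda$, and $f\mapsto\psi_f$ is a linear map
$$\mathbb F_\ell^2\longrightarrow\operatorname{Hom}_\Lambda(\Lambda,\mathbb F_\ell^2)\cong\mathbb F_\ell^2 .$$
We have just seen that $\psi_f$ is onto for every nonzero residue $f$. This linear map is therefore bijective, and every maximal sublattice at $\lambda$ occurs as a kernel.

By Lemma 3.4, varying $f$ at the special primes of $B$ produces all classes in $\mathrm{Cl}_B$ of a single norm. By Proposition 3.3, that norm is trivial. The choices for different $B$ are made at different primes, and by property 1 they do not interfere.

Every algebraic 2-complex of Euler characteristic 1 is thus realized by some $P(s,f)$. By [Jo], $G$ has the D(2)-property. ∎

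For an exceptional group, some definite factors are nontrivial on $A$, and varying $f$ as above does not change the classes in those factors. Proposition 3.3 reduces the D(2)-problem for such a group to finitely many classes, which we leave open.
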